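\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{\operatorname{st}}

\title{Permutation Reconstruction Is Word Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many reconstruction problems ask how large the fragments of an object must be for their multiset to determine it. The best-known ordered example is the $k$-deck problem, which asks for the least $k=w(n)$ such that every binary word of length $n$ is determined by its subsequences of length $k$. Smith and Raykova posed the analogous problem for permutations and their patterns. Its threshold $\rho(n)$ has been studied separately, and for both quantities the known bounds are far apart: $\exp(\Omega(\sqrt{\log n}))$ from below and roughly $\sqrt n$ from above.

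We prove that the two problems have the same answer up to a polylogarithmic factor:
\[
w(n)\le \rho(n)\le O\!\left(w(n)\,\frac{\log^2 n}{\log\log n}\right).
\]
In particular $\rho(n)=w(n)^{1+o(1)}$. The proof reads moments of positions off the pattern counts, and converts them into exact subsequence counts of a binary word by approximating indicator functions with polynomials in the $p$-adic metric. It extends to all linearly ordered relational structures. As one application, a binary $n\times n$ matrix with $m$ ones is determined by its submatrices of order $O(\sqrt m\log^2 n)$. We do not determine the order of growth of $w(n)$ itself.
\end{abstract}

\section{Introduction}\label{sec:intro}

A fragment of an ordered object records the relative order of a few elements and forgets where they came from. The multiset of all fragments of a given size nevertheless carries a good deal of information about positions. The standard test case is Kalashnik's problem~\cite{Kal}. The \emph{$k$-deck} of a word is the multiset of its subsequences of length $k$, and one asks for the least $k$, denoted $w(n)$, for which all binary words of length $n$ have different $k$-decks. It is known~\cite{DS,KR} that
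\begin{equation}\label{eq:known}
\exp\big(\Omega(\sqrt{\log n})\big)\le w(n)\le O(\sqrt n).
\end{equation}

Smith~\cite{Smi} and Raykova~\cite{Ray} asked the same question about permutations. Here a fragment is a \emph{pattern}, that is, a subsequence whose entries are renumbered so that only their relative order survives. Let $\rho(n)$ be the least $k$ for which all permutations of length $n$ have different multisets of patterns of length $k$. Ma, Zhong and Zhang~\cite{MZZ} showed that $\rho(n)$ lies between $\exp(\Omega(\sqrt{\log n}))$ and $O(\sqrt{n\log n})$.

These estimates leave room for the two thresholds to behave very differently. There is also a reason to expect permutations to be harder. A subsequence of a word loses the positions of its letters but keeps their values, whereas a pattern loses both.

\begin{quotation}
\noindent{\bf Question 1:} {\em Do permutations need substantially larger fragments than binary words of the same length?}
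\end{quotation}

In \S\ref{sec:perm} we show that they do not. The ratio $\rho(n)/w(n)$ is always between $1$ and $O(\log^2 n/\log\log n)$. Since $w(n)$ grows faster than every power of $\log n$, it follows that $\log\rho(n)\sim\log w(n)$.

The point is that the length is preserved. One can always encode a permutation by writing out its matrix row by row, but this gives a word of length about $n^2$, for which~\eqref{eq:known} says nothing useful. We instead replace each entry $\pi(i)$ by one bit that depends on its residue modulo a small prime. No single pattern reveals any such residue. We prove in \S\ref{sec:moments} that the pattern counts nonetheless determine the deck of the resulting word exactly. That argument concerns arbitrary integer sequences, which suggests a wider question.

\begin{quotation}
\noindent{\bf Question 2:} {\em Which other ordered objects have the same threshold as words, and what plays the role of the length?}
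\end{quotation}

In \S\ref{sec:ext} we treat linearly ordered relational structures, such as ordered graphs and hypergraphs. The role of the length is played by the number $m$ of tuples in the relations, and the number $n$ of vertices enters only through logarithms. For $m\le n$ the threshold is $w(m)$ up to these logarithmic factors.

We fall short of determining $\rho(n)$. The gap in~\eqref{eq:known} remains, and inserting~\eqref{eq:known} into our theorem does not improve the upper bound of~\cite{MZZ}. What we settle is the relation between the two problems: the gap for permutations is the gap for words, and any bound for one transfers to the other.

\paragraph*{Related Work.}
The $k$-deck problem was studied systematically by Manvel et al.~\cite{MMSSS}. The upper bound in~\eqref{eq:known} is due to Krasikov and Roditty~\cite{KR}, and the lower bound to Dud\'ik and Schulman~\cite{DS}. Scott~\cite{Sco} proved a bound of order $\sqrt{n\log n}$ by reducing moments modulo primes, and our use of primes is related to his. Restricted classes of words are considered in~\cite{Ang}.

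For permutations, Raykova~\cite{Ray} showed that patterns of length about $n-2\sqrt n$ suffice, and the closest work to ours is~\cite{MZZ}. Beniamini, Lavee and Linial~\cite{BLL} proved that the patterns of length $k$ determine $\sum_i P(i,\pi(i))$ for every polynomial $P$ of degree less than $k$. Our Lemma~\ref{lem:perm-moments} extends their observation to sums over several indices. For general $n\times n$ matrices, K\'os, Ligeti and Sziklai~\cite{KLS} showed that submatrices of order $O(n^{2/3})$ suffice.

The divisibility property in Lemma~\ref{lem:fleck} is classical and is known as Fleck's congruence. Wilson~\cite{Wil} used it to represent periodic functions by polynomials modulo prime powers, with applications to weights of codewords.

\paragraph*{Setting and Notations.}
We write $[n]=\{1,\dots,n\}$, and assume $n\ge16$ in estimates involving $\log\log n$. For a word $x\in\{0,1\}^n$ and $s\in\{0,1\}^j$, let $N_s(x)$ be the number of tuples $i_1<\dots<i_j$ with $x_{i_1}\cdots x_{i_j}=s$. The $j$-deck of $x$ is the list of these numbers. The $j$-deck of a permutation is the multiset of its $\binom nj$ patterns of length $j$.

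We use two standard facts. First, for $j\le k\le n$ the $k$-deck of an object on $n$ elements determines its $j$-deck, because each $j$-set lies in exactly $\binom{n-j}{k-j}$ of the $k$-sets. Second, $w$ is nondecreasing. Indeed, if $x\neq y$ have the same $k$-deck, then they also have the same $(k-1)$-deck, and so $x0$ and $y0$ have the same $k$-deck.

\section{From Moments to Decks}\label{sec:moments}

We begin with the statistics through which all of our reductions pass.

\begin{definition}\label{def:moments}
Let $a=(a_1,\dots,a_m)$ and $e=(e_1,\dots,e_j)$ be sequences of nonnegative integers. The \emph{ordered moment} of $a$ with exponent $e$ is
\[
M_e(a)=\sum_{1\le i_1<\dots<i_j\le m}\ \prod_{l=1}^j\binom{a_{i_l}}{e_l}.
\]
Put $|e|=e_1+\dots+e_j$. Two sequences $a,b$ of length $m$ are \emph{$(j,d)$-equivalent} if $M_e(a)=M_e(b)$ for every $e$ with $j$ entries and $|e|\le d$.
\end{definition}

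The main result of this section says that few ordered moments determine a sequence.

\begin{theorem}\label{thm:sequences}
There is an absolute constant $C$ with the following property. Let $m\ge1$, $n\ge16$ and
\[
L(m,n)=\left\lceil C\log n\left(1+\frac{\log m}{\log\log n}\right)\right\rceil .
\]
If $a,b\in\{0,\dots,n-1\}^m$ are $\big(w(m),\,w(m)L(m,n)\big)$-equivalent, then $a=b$.
\end{theorem}

Here is the plan. We color the integers with two colors, periodically modulo a prime $p$, so that $a$ and $b$ become different binary words. A subsequence count of such a word is a sum of products of indicator functions. These indicators have no useful low-degree approximation over the reals, but they have very good ones $p$-adically. Equal moments therefore force the subsequence counts to agree modulo a high power of $p$. Once this power exceeds the counts, they agree exactly.

\subsection{Polynomial Approximation of Periodic Functions}

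\begin{lemma}\label{lem:fleck}
Let $p$ be a prime and let $g\colon\ZZ\to\ZZ$ have period $p$. There are integers $c_0,c_1,\dots$ such that
\[
g(z)=\sum_{e\ge0}c_e\binom ze\quad\text{for all integers }z\ge0,
\qquad\text{and}\qquad
v_p(c_e)\ge\frac{e}{p-1}-1 .
\]
Here $v_p$ is the $p$-adic valuation, with $v_p(0)=\infty$.
\end{lemma}

For each $z$ the sum is finite. The short proof is included in Appendix~\ref{app:fleck}. The next lemma applies the expansion to $j$ indicators at once. Since valuations add under multiplication, the $j$ factors share the cost of the required precision. This is why the degree is linear in $j$.

\begin{lemma}\label{lem:extract}
Let $p$ be a prime and let $f\colon\ZZ\to\{0,1\}$ have period $p$. Let $1\le j\le m$, and let $h$ be an integer with $p^h>\binom mj$. If two sequences $a,b$ of length $m$ are $\big(j,(p-1)(j+h)\big)$-equivalent, then the words
\[
x=f(a_1)\cdots f(a_m)\qquad\text{and}\qquad y=f(b_1)\cdots f(b_m)
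\]
have the same $j$-deck.
\end{lemma}

\begin{proof}
Fix $s\in\{0,1\}^j$. For $l\in[j]$, let $g_l(z)$ be $1$ if $f(z)=s_l$ and $0$ otherwise. The function $g_l$ has period $p$. Let $c^{(l)}_0,c^{(l)}_1,\dots$ be its coefficients from Lemma~\ref{lem:fleck}. Expanding every factor gives
\[
N_s(x)=\sum_{i_1<\dots<i_j}\ \prod_{l=1}^j g_l(a_{i_l})
=\sum_{e}\Big(\prod_{l=1}^j c^{(l)}_{e_l}\Big)M_e(a),
\]
where only finitely many terms are nonzero. The same formula holds for $y$ and $b$, so
\begin{equation}\label{eq:difference}
N_s(x)-N_s(y)=\sum_{e}\Big(\prod_{l=1}^j c^{(l)}_{e_l}\Big)\big(M_e(a)-M_e(b)\big).
\end{equation}
The terms with $|e|\le(p-1)(j+h)$ vanish by hypothesis. In every other term,
\[
v_p\Big(\prod_{l=1}^j c^{(l)}_{e_l}\Big)\ge\frac{|e|}{p-1}-j>h .
\]
Ordered moments are integers, so $p^h$ divides the left side of~\eqref{eq:difference}. Both $N_s(x)$ and $N_s(y)$ lie between $0$ and $\binom mj<p^h$. Hence they are equal.
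\end{proof}

\subsection{Choosing the Prime}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
Suppose $a_i\ne b_i$ for some $i$. By Chebyshev's estimate, there is an absolute constant $C_0\ge2$ such that the product of the primes up to $C_0\log n$ exceeds $n$. Since $0<|a_i-b_i|<n$, some prime $p\le C_0\log n$ does not divide $a_i-b_i$. Let $f$ be the indicator of the residue class of $a_i$ modulo $p$. The words $x$ and $y$ of Lemma~\ref{lem:extract} then differ in position $i$.

Put $j=w(m)$, so that $1\le j\le m$, and put $h=\lfloor j\log m/\log p\rfloor+1$. Then $p^h>m^j\ge\binom mj$, and
\[
(p-1)(j+h)\le j\left(2p+\frac{p}{\log p}\,\log m\right).
\]
For $2\le p\le C_0\log n$ we have $p/\log p=O(\log n/\log\log n)$. So the right side is at most $jL(m,n)$ if $C$ is large enough. By Lemma~\ref{lem:extract}, the distinct words $x$ and $y$ of length $m$ have the same $w(m)$-deck. This contradicts the definition of $w(m)$.
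\end{proof}

\section{Relationship Between the Two Thresholds}\label{sec:perm}

We can now answer Question~1.

\begin{theorem}\label{thm:perm}
For all $n\ge16$,
\[
w(n)\le\rho(n)\le O\!\left(w(n)\,\frac{\log^2n}{\log\log n}\right).
\]
Consequently $\rho(n)=w(n)^{1+o(1)}$.
\end{theorem}

The lower bound is the easy direction. It uses the usual standardization of a word.

\begin{lemma}\label{lem:standardize}
If two distinct binary words of length $n$ have the same $k$-deck, where $1\le k\le n$, then so do two distinct permutations of length $n$.
\end{lemma}

\begin{proof}
Let $x$ be a word with $z$ zeros. Define the permutation $\st(x)$ by numbering the zeros $1,\dots,z$ from left to right, and then numbering the ones $z+1,z+2,\dots$ from left to right. For positions $i<i'$ we have $\st(x)(i)>\st(x)(i')$ exactly when $x_i=1$ and $x_{i'}=0$. Hence the pattern of $\st(x)$ on any set of positions is the standardization of the subsequence of $x$ on that set. So the $k$-deck of $x$ determines that of $\st(x)$.

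Two words with the same $k$-deck have the same number $z$ of zeros. Given $z$, one recovers $x$ from $\st(x)$, because $x_i=0$ if and only if $\st(x)(i)\le z$. Thus the two permutations are distinct.
\end{proof}

For the upper bound we show that ordered moments can be read from pattern counts.

\begin{lemma}\label{lem:perm-moments}
Let $j+d\le n$. If permutations $\pi,\sigma$ of $[n]$ have the same $(j+d)$-deck, then the sequences $a_i=\pi(i)-1$ and $b_i=\sigma(i)-1$ are $(j,d)$-equivalent.
\end{lemma}

\begin{proof}
Fix $e=(e_1,\dots,e_j)$ with $|e|\le d$. The number $a_i$ is the size of the set $\{t:\pi(t)<\pi(i)\}$. Therefore $M_e(a)$ counts the configurations
\[
(i_1,\dots,i_j;\,S_1,\dots,S_j)
\]
in which $i_1<\dots<i_j$ and each $S_l$ is an $e_l$-element subset of $\{t:\pi(t)<\pi(i_l)\}$.

Call $U=\{i_1,\dots,i_j\}\cup S_1\cup\dots\cup S_j$ the \emph{support} of the configuration. It has at most $j+d$ elements. The conditions on a configuration involve only comparisons of positions and of values within its support. So the number of configurations with support exactly $U$ depends only on $e$ and on the pattern of $\pi$ on $U$.

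Summing over $U$ expresses $M_e(a)$ as a linear combination of counts of patterns of length at most $j+d$, with coefficients that do not depend on $\pi$. These counts are the same for $\pi$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Lemma~\ref{lem:standardize} gives $w(n)\le\rho(n)$. For the other inequality let $k=w(n)(1+L(n,n))$, which has the claimed order of magnitude. If $k\ge n$, then $\rho(n)\le k$ trivially. Otherwise, suppose $\pi$ and $\sigma$ have the same $k$-deck. By Lemma~\ref{lem:perm-moments} the associated sequences are $(w(n),w(n)L(n,n))$-equivalent, and by Theorem~\ref{thm:sequences} they are equal. Hence $\pi=\sigma$, and $\rho(n)\le k$.

Finally, the lower bound in~\eqref{eq:known} implies $\log^2n=w(n)^{o(1)}$, which gives the last assertion.
\end{proof}

\section{Extensions Beyond Permutations}\label{sec:ext}

In Theorem~\ref{thm:sequences}, the length $m$ of a sequence matters far more than the size $n$ of its entries. We use this to bound the threshold for sparse objects.

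\paragraph*{Ordered relational structures.}
Fix a nonempty finite list of relation symbols, with arities between $1$ and $r$. An \emph{ordered structure} is the set $[n]$, with its usual order, together with a relation of the given arity for each symbol. Its \emph{size} is the total number of tuples in these relations, not counting the order itself. Its $k$-deck is the multiset of the substructures induced on $k$-subsets, each renumbered in increasing order. Let $\kappa(m,n)$ be the least $k$ such that ordered structures on $[n]$ of size at most $m$ have distinct $k$-decks.

\begin{theorem}\label{thm:structures}
For all $m\ge1$ and $n\ge16$,
\[
w(\min\{m,n\})\le\kappa(m,n)\le w(m)\,\big(r+L(m,n)\big).
\]
\end{theorem}

The proof lists the tuples lexicographically and applies Theorem~\ref{thm:sequences} to one coordinate at a time. It is given in Appendix~\ref{app:ext}.

\paragraph*{Matrices.}
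The $k$-deck of an $n\times n$ matrix is the multiset of its $\binom nk^2$ submatrices of order $k$. The same argument gives the following, also proved in Appendix~\ref{app:ext}.

\begin{corollary}\label{cor:matrices}
A binary $n\times n$ matrix with $m\ge1$ ones is determined among all binary $n\times n$ matrices by its $k$-deck whenever $w(m)(1+L(m,n))\le k\le n$. In particular, some $k=O(\sqrt m\log^2n)$ suffices.
\end{corollary}

\section{Conclusion}

We have shown that reconstructing permutations from patterns and reconstructing binary words from subsequences have the same threshold, up to a factor $O(\log^2n/\log\log n)$. The same function governs sparse ordered structures of every signature.

The main remaining problem is the growth of $w(n)$, and in particular whether it is $n^{o(1)}$. By Theorem~\ref{thm:perm}, a polynomial lower bound may be sought among permutations, where there is more room for constructions, while an upper bound need only be proved for two letters. It would also be interesting to know whether $\rho(n)=O(w(n))$, and whether the threshold for dense $n\times n$ matrices is $w(n)^{1+o(1)}$.

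\appendix
\section{Deferred Proofs}

\subsection{Proof deferred from \S\ref{sec:moments}}\label{app:fleck}

\begin{proof}[Proof of Lemma~\ref{lem:fleck}]
Let $\Delta$ be the operator $(\Delta g)(z)=g(z+1)-g(z)$ on integer-valued functions of period $p$, and put $c_e=(\Delta^eg)(0)$. Since $1+\Delta$ is the shift by one, for every integer $z\ge0$ we have
\[
g(z)=\big((1+\Delta)^zg\big)(0)=\sum_{e\ge0}c_e\binom ze .
\]
Periodicity means that $(1+\Delta)^p=1$. Hence
\[
\Delta^p=-\sum_{i=1}^{p-1}\binom pi\Delta^i=p\,\Delta\,Q(\Delta)
\]
for a polynomial $Q$ with integer coefficients. By induction on $t$, this gives $\Delta^{1+t(p-1)}=p^t\Delta\,Q(\Delta)^t$ for all $t\ge0$. So for $e\ge1$,
\[
v_p(c_e)\ge\left\lfloor\frac{e-1}{p-1}\right\rfloor\ge\frac{(e-1)-(p-2)}{p-1}=\frac{e}{p-1}-1 .
\]
For $e=0$ the inequality holds because $c_0$ is an integer.
\end{proof}

\subsection{Proofs deferred from \S\ref{sec:ext}}\label{app:ext}

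\begin{proof}[Proof of Theorem~\ref{thm:structures}]
For the lower bound, let $x\ne y$ be words of length $\min\{m,n\}$ with the same $k$-deck. Appending zeros to both until they have length $n$ preserves this property. Encode a word $x$ by putting the tuple $(i,\dots,i)$ into the first relation whenever $x_i=1$, and leaving all other relations empty. The two structures are distinct, have size at most $m$, and have the same $k$-deck.

For the upper bound, let $k=w(m)(r+L(m,n))$. We may assume $k<n$. Let $A$ and $B$ be structures of size at most $m$ with the same $k$-deck. A tuple involves at most $r\le k$ vertices, so the deck determines the number of tuples in each relation. Thus $A$ and $B$ have a common size $m'\le m$, and we may assume $m'\ge1$.

An \emph{item} of a structure is a relation symbol together with a tuple in that relation. List the items of each structure by symbol, and within each symbol in lexicographic order. The $i$th items of $A$ and $B$ then have the same symbol.

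Fix $c\in[r]$. Let $a_i$ be one less than the $c$th coordinate of the $i$th item of $A$, or $0$ if that item has fewer than $c$ coordinates. Define $b_i$ from $B$ in the same way. It suffices to show that $a=b$ for each $c$.

Put $j=w(m')$, and let $e$ have $j$ entries with $|e|\le jL(m',n)$. Then $M_e(a)$ counts the configurations that consist of $j$ items in increasing order and sets $S_1,\dots,S_j$, where $S_l$ consists of $e_l$ vertices smaller than the $c$th coordinate of the $l$th chosen item. (If that coordinate does not exist, no vertex qualifies.) Such a configuration involves at most $rj+|e|$ vertices. This is at most $k$, since $w$ and $L(\cdot,n)$ are nondecreasing.

Membership of a tuple in a relation, the relative order of two items, and comparisons between vertices can all be decided in the substructure induced on the vertices involved. Grouping configurations by their exact set of vertices, as in Lemma~\ref{lem:perm-moments}, shows that the $k$-deck determines $M_e(a)$. Hence $a$ and $b$ are $(j,jL(m',n))$-equivalent, and Theorem~\ref{thm:sequences} gives $a=b$.
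\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
By double counting, the $k$-deck determines the multiset of $k_1\times k_2$ submatrices for all $k_1,k_2\le k$. In particular it determines $m$. List the ones lexicographically, and let $a_i$ be one less than the column index of the $i$th one.

Put $j=w(m)$, and let $e$ have $j$ entries with $|e|\le jL(m,n)$. The moment $M_e(a)$ counts the choices of $j$ ones in increasing order together with, for each $l$, a set of $e_l$ columns to the left of the $l$th chosen one. Such a choice involves at most $j$ rows and at most $j+|e|\le k$ columns. Its validity can be decided in the submatrix on those rows and columns. Grouping the choices by their exact sets of rows and columns shows that the $k$-deck determines $M_e(a)$.

By Theorem~\ref{thm:sequences}, the deck determines the column indices of the listed ones. The same argument, with sets of rows above the chosen ones, determines their row indices. This determines the matrix. The final assertion follows from~\eqref{eq:known} and $m\le n^2$, taking $k=n$ if the stated bound exceeds $n$.
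\end{proof}

\end{document}
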